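\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,theorem}

\newcommand\om{\omega}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\codim{\operatorname{codim}}
\newcommand\GL{\operatorname{GL}}
\newcommand\PP{\mathbb P}
\newcommand\p{\mathfrak p}
\newcommand\q{\mathfrak q}
\newcommand\fP{\mathfrak P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
{
\theorembodyfont{\rmfamily}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
}
\newenvironment{pf}{\paragraph{Proof}}{\par\medskip}
\newcommand{\QED}{\ifhmode\unskip\nobreak\fi\quad\ensuremath{\mathrm{QED}}}

\numberwithin{equation}{section}

\title{Subadditivity of syzygies fails for Gorenstein rings of codimension four}
\author{Claude}
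\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximal shifts $t_i$ of a homogeneous Gorenstein ideal of codimension at
most three satisfy $t_{p+q}\le t_p+t_q$. We show that this fails in
codimension four, in every characteristic, even for smooth curves in $\PP^5$.
We also determine which of these inequalities hold for all Gorenstein, or for
all Cohen--Macaulay, ideals of a given codimension $c\le5$. The examples come
from an unprojection map of negative degree.
\end{abstract}

\section{Introduction}

Let $I$ be a homogeneous ideal of a polynomial ring $S$, and let $t_i$ be the
largest degree of a generator of the $i$th module in the minimal free
resolution of $S/I$. The subadditivity problem asks when
\begin{equation}\label{eq!sub}
 t_{p+q}\le t_p+t_q ;
\end{equation}
see for example \cite{EHU}, \cite{ACI} and \cite{HS}. The inequalities are
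true for complete intersections. For Cohen--Macaulay ideals of codimension
$c$ they can fail (\cite{EHU}, Example~4.4), but Eisenbud, Huneke and Ulrich
proved the case $p+q=c$.

For Gorenstein ideals, El Khoury and Srinivasan \cite{ES} proved
(\ref{eq!sub}) when $p+q\ge c-1$, and asked whether it always holds. Their
theorem covers everything in codimension at most three, and leaves only
$t_2\le2t_1$ undecided in codimension four. McCullough and Seceleanu
\cite{MS} used idealization to find Artinian Gorenstein counterexamples, the
smallest of which has codimension $20$. Recently Mantero, Mastroeni and
McCullough \cite{MMM} found quadratic licci ideals with $t_2$ growing with the
codimension. As far as we know, the smallest codimension of a Gorenstein
counterexample has remained open. We show that it is four.

We use the unprojection map of Kustin and Miller \cite{KM1}, whose effect on
shifts we calculate in Section~\ref{sec!shifts}. In Section~\ref{sec!neg} we
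apply it twice. The first step produces a minimal Koszul syzygy of degree
$2\lambda$ between two generators of maximal degree $\lambda$. In the second
step the map has negative degree $-n$, and these degrees become $2\lambda-n$
and $\lambda-n$. The simplest case, Example~\ref{exa!ci}, has $t_1=11$ and
$t_2=23$.

In Section~\ref{sec!pf} we start from Pfaffians and obtain the two main
results. Theorem~\ref{thm!curve} gives smooth arithmetically Gorenstein
curves in $\PP^5$ with $t_2-2t_1$ arbitrarily large.
Theorem~\ref{thm!class} says that, for $c\le5$, the inequalities of
\cite{EHU} and \cite{ES} are the only cases of (\ref{eq!sub}) valid for all
Cohen--Macaulay, respectively all Gorenstein, ideals. We do not prove the
corresponding statement for $c\ge6$; Section~\ref{sec!fc} explains what is
missing.

\section{Notation}

\paragraph{Shifts}
We fix an algebraically closed field $k$ of any characteristic. Polynomial
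rings are over $k$, and their variables have positive integer degrees. We use
the same letter for an ideal and for its extension to a ring with more
variables. For a homogeneous ideal $I\subset S$ we set
\[
 \Sigma_i(I)=\big\{j:\Tor^S_i(S/I,k)_j\ne0\big\},\qquad
 t_i(I)=\max\Sigma_i(I).
\]
If $f$ is a regular sequence of forms, $\Sigma_i(f)$ consists of the sums of
$i$ of their degrees.

\paragraph{Gorenstein ideals}
We call $I$ Gorenstein or Cohen--Macaulay if $S/I$ is so. For $I$ Gorenstein
of codimension $c$ we write $s(I)=t_c(I)$. The resolution is self-dual, so
$\Sigma_{c-i}(I)=s(I)-\Sigma_i(I)$.

\paragraph{Standard gradings}
Replace each variable of degree $\delta>1$ by
\[
 y_1y_2^{\delta-1}+y_3y_4^{\delta-1}+y_5y_6^{\delta-1},
\]
using six new variables of degree one each time (compare the prime
standardizations of \cite{MMi}). This substitution is flat and homogeneous,
so it preserves codimension and graded Betti numbers. It is smooth outside a
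set of codimension at least two in every fibre, so it also preserves
regularity of $S/I$ in codimension one. It is therefore enough to construct
examples with weighted variables.

The known positive results are as follows. The first is \cite{EHU},
Corollary~4.1, applied to an Artinian reduction, and the second is the main
application in \cite{ES}.

\begin{theorem}\label{thm!known}
Let $I$ be a Cohen--Macaulay homogeneous ideal of codimension $c$ in a
standard graded polynomial ring. Then (\ref{eq!sub}) holds for $p+q=c$. If
$I$ is Gorenstein, it also holds for $p+q=c-1$.
\end{theorem}

\section{Calculation of shifts}\label{sec!shifts}

Let $J=(w_1,\dots,w_r)\subset S$ be a homogeneous Gorenstein ideal of
codimension $c$, and let $({\bf M},\partial)$ be the minimal resolution of
$S/J$. Let $E$ be the graded free module with basis $e_1,\dots,e_r$, and
define $w\colon E\to S$ by $w(e_j)=w_j$. Choose a homogeneous map $\psi$ from
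the Koszul complex of $w$ to ${\bf M}$ which is the identity in homological
degree zero. Its last component
\[
 \om=\psi_c\colon{\textstyle\bigwedge^c}E\to M_c=S(-s(J))
\]
will be called the {\em top form} of $J$.

Suppose that $v_1,\dots,v_{c-1}\in E$ are homogeneous and that the
$f_i=w(v_i)$ form a regular sequence. We set
\begin{equation}\label{eq!g}
 Q=S/(f),\qquad \tau=\sum_i\deg f_i-s(J),\qquad
 g_j=\om(v_1\wedge\dots\wedge v_{c-1}\wedge e_j),
\end{equation}
and denote by $\iota\colon JQ\to Q$ the inclusion.

\begin{lemma}\label{lem!phi}
There is a homomorphism $\varphi\colon JQ\to Q$ of degree $\tau$ with
$\varphi(w_j)=g_j$. It is nonzero and generates $\Hom_Q(JQ,Q)/Q\iota$.
\end{lemma}

\begin{pf}
Put $\beta=v_1\wedge\dots\wedge v_{c-1}$. For $x\in J$ choose
$\xi\colon M_{c-1}\to S$ with $\xi\partial_c=x$, and set
$\kappa(x)=\xi(\psi(\beta))\in Q$. This is the map of \cite{KM1}, and by
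\cite{P}, Theorem~3.2, it generates $\Hom_Q(JQ,Q)/Q\iota$. This module is
$\Ext^1_Q(S/J,Q)\ne0$, so $\kappa\ne0$. Modulo $(f)$ we have
\[
 \partial_c\psi(\beta\wedge e_j)\equiv(-1)^{c-1}w_j\psi(\beta).
\]
Applying $\xi$ gives $xg_j=(-1)^{c-1}w_j\kappa(x)=(-1)^{c-1}x\kappa(w_j)$ in
$Q$. As $J$ contains a $Q$-regular element $x$, we can take
$\varphi=(-1)^{c-1}\kappa$. \QED
\end{pf}

We call $\varphi$ the {\em unprojection map}. The first assertion of the next
theorem is the double linkage of Gorenstein ideals, as in \cite{KM1},
\cite{KM2} and \cite{PR}. We include a proof, since we need $\tau$ of either
sign.

\begin{theorem}\label{thm!shifts}
Let $\varphi'\colon JQ\to Q$ be an injective homomorphism of degree $\tau$
which generates $\Hom_Q(JQ,Q)/Q\iota$ and is not surjective. Let $I\subset S$
be the inverse image of $\varphi'(JQ)$. Then $I$ is Gorenstein of codimension
$c$, with $s(I)=s(J)+2\tau$. Moreover, for $i\ge1$:
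\begin{enumerate}
\item[(a)] $\Sigma_i(I)\subset\Sigma_i(f)\cup(\tau+\Sigma_i(J))\cup
 (\tau+\Sigma_{i-1}(f))$.
\item[(b)] If $j\in\Sigma_i(f)$ and
 $j-\tau\notin\Sigma_{i+1}(J)\cup\Sigma_i(f)$, then $j\in\Sigma_i(I)$.
\item[(c)] If $j\in\Sigma_i(J)\setminus\Sigma_i(f)$ and
 $j+\tau\notin\Sigma_{i-1}(f)$, then $j+\tau\in\Sigma_i(I)$.
\end{enumerate}
\end{theorem}

\begin{pf}
The ideal $IQ\cong JQ(-\tau)$ is a maximal Cohen--Macaulay $Q$-module. It
contains a regular element, because $\varphi'$ is injective. Hence $I$ is
Cohen--Macaulay of codimension $c$. Composition with $\varphi'$ identifies
$\Ext^1_Q(S/I,Q)$ with $\Hom_Q(JQ,Q)/Q\varphi'$, which is generated by
$\iota$. So $I$ is Gorenstein. The corresponding map $IQ\to Q$ is the inverse
of $\varphi'$ and has degree $-\tau$. Lemma~\ref{lem!phi} for $I$ now gives
$-\tau=\sum\deg f_i-s(I)$, that is, $s(I)=s(J)+2\tau$.

Write $\Tor_i(N)$ for $\Tor^S_i(N,k)$. For $H=I$ and for $H=J$ there is an
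exact sequence
\[
 \Tor_i(HQ)\to\Tor_i(Q)\to\Tor_i(S/H)\to\Tor_{i-1}(HQ)\to\Tor_{i-1}(Q).
\]
Let $N_i$ be the set of degrees in $\Tor_i(JQ)$, so that those in
$\Tor_i(IQ)$ are $\tau+N_i$. The sequence for $J$ gives
\[
 \Sigma_{i+1}(J)\setminus\Sigma_{i+1}(f)\subset N_i\subset
 \Sigma_{i+1}(J)\cup\Sigma_i(f),
\]
and (a), (b), (c) follow from the sequence for $I$. \QED
\end{pf}

To get injectivity we choose the $f_i$ generically, using a standard fact
(compare \cite{Ho}).

\begin{lemma}\label{lem!generic}
Let $u$ be a column of polynomials generating an ideal of codimension $h$,
and $B$ a matrix of new variables with $q\le h$ rows. The entries of $Bu$
form a regular sequence. If $q<h$, they generate a prime ideal.
\end{lemma}

\begin{pf}
Over the complement of $V(u)$ the scheme $V(Bu)$ is a vector bundle, of
codimension $q$. Its part over $V(u)$ has codimension $h$. This proves the
first claim. If $q<h$, the complete intersection $V(Bu)$ is irreducible and
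generically reduced, hence integral. \QED
\end{pf}

\section{Unprojection in negative degree}\label{sec!neg}

Fix $c\ge3$ and $n\ge1$. Let $J_0\subset S_0$ be a Gorenstein ideal of
codimension $c$, generated by forms $w_1,\dots,w_r$ of one degree $d$. Let
$A=(a_{ij})$ be a $(c-1)\times r$ matrix of new variables, of degree $1$ in
the first row and $2n+2$ in the others. Taking for $v_i$ the rows of $A$, we
get $f_i$ and $g_j$ in $S_0[A]$ as in (\ref{eq!g}). The $f_i$ form a regular
sequence by Lemma~\ref{lem!generic}.

\begin{defn}\label{defn!seed}
We call $J_0$ a {\em seed} if
\begin{enumerate}
\item[(i)] $s(J_0)=(c-1)d+2(c-2)(n+1)$, and $t_i(J_0)\le id$ for all $i$;
\item[(ii)] $\codim(g_1,\dots,g_r)\ge c-2$.
\end{enumerate}
\end{defn}

Assume that $J_0$ is a seed, and set
\[
 \mu=d+n+2,\qquad \lambda=\mu+n.
\]
Then $f_1$ has degree $d+1$, the other $f_i$ have degree $\lambda$, and
$s(J_0)=d+(c-2)\lambda$. So the unprojection map $\varphi$ has degree one.
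Let $T$ be a variable of degree one. In $R=S_0[A,T]$ we define
\[
 G_j=Tw_j-g_j,\qquad K=(f_1,G_1,\dots,G_r),\qquad J=K+(f_2,\dots,f_{c-1}).
\]
We call $f_1,G_1,\dots,G_r$ the {\em small generators} of $J$. They all have
degree $d+1$.

\begin{lemma}\label{lem!J}
The ideal $J$ is Gorenstein of codimension $c$, and
\[
 s(J)=(c-1)\mu+(c-3)n,\qquad t_i(J)\le i\lambda,\qquad
 t_{c-2}(J)=(c-2)\lambda .
\]
\end{lemma}

\begin{pf}
The map $T\iota-\varphi$ is injective, as one sees from leading coefficients
in $T$. Theorem~\ref{thm!shifts} and its part (a) give everything except the
last equality. For this we use part (b), with $i=c-2$ and $j=(c-2)\lambda$.
We have
\[
 \Sigma_{c-1}(J_0)=\{s(J_0)-d\}=\{j\},\qquad
 \Sigma_{c-2}(f)=\{j,\ j-2n-1\},
\]
and neither set contains $j-1$. \QED
\end{pf}

\begin{lemma}\label{lem!K}
The ideal $K$ has codimension $c$.
\end{lemma}

\begin{pf}
Since $\om$ is alternating, $\sum_ja_{ij}g_j=0$, and so
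\begin{equation}\label{eq!Tf}
 \sum_ja_{ij}G_j=Tf_i .
\end{equation}
Therefore $K=J$ where $T\ne0$, and
\begin{equation}\label{eq!extra}
 V(K)\setminus V(J)=\big\{T=0,\ g=0,\ f_1=0,\ f\ne0\big\}.
\end{equation}
The connected group $\GL_{c-1}$ acts on the rows of $A$. It multiplies $g$ by
the determinant, so it preserves each component of $V(g)$. If $f_1$ vanishes
on a component, then all the $f_i$ do. It follows that (\ref{eq!extra}) has
codimension at least $\codim(g)+2\ge c$. \QED
\end{pf}

Let $u$ be the column of small generators, and $B$ a $(c-1)\times(r+1)$
matrix of new variables of degree $n+1$. The entries $F_1,\dots,F_{c-1}$ of
$Bu$ have degree $\mu$. By Lemmas~\ref{lem!generic} and~\ref{lem!K} they form
a regular sequence, and $Q'=R[B]/(F)$ is a domain. Let
$\Phi\colon JQ'\to Q'$ be the unprojection map. We call the inverse image
$I\subset R[B]$ of $\Phi(JQ')$ the {\em ideal of the seed}.

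\begin{theorem}\label{thm!gor}
The ideal $I$ is Gorenstein of codimension $c$, and
\[
 t_i(I)\le i\mu\quad\hbox{for }i\le c-3,\qquad t_{c-2}(I)=(c-2)\mu+n.
\]
\end{theorem}

\begin{pf}
By Lemma~\ref{lem!J} the degree of $\Phi$ is $\tau=-(c-3)n$. The map $\Phi$
is nonzero and $Q'$ is a domain, so $\Phi$ is injective. Condition (i) of
Definition~\ref{defn!seed}, with $i=c$, gives $d\ge2(c-2)(n+1)$. Hence the
image of $\Phi$ lies in degrees at least $d+1+\tau>0$, and
Theorem~\ref{thm!shifts} applies. Part (a) gives
\[
 t_i(I)\le\max\{i\mu,\ \tau+i\lambda\}=i\mu+\max\{0,\ (i-c+3)n\}.
\]
Part (c), with $i=c-2$ and $j=(c-2)\lambda$, shows that
$j+\tau=(c-2)\mu+n$ belongs to $\Sigma_{c-2}(I)$. \QED
\end{pf}

\begin{theorem}\label{thm!cm}
If a seed exists, there is a Cohen--Macaulay ideal $I'$ of codimension $c$
with
\[
 t_i(I')\le i\mu\quad\hbox{for }i\le c-2,\qquad t_{c-1}(I')=(c-1)\mu+n.
\]
\end{theorem}

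\begin{pf}
Add a row to $B$, to get a regular sequence $F_1,\dots,F_c\in J$ of degree
$\mu$ in a polynomial ring $S$. Set $I'=(F):J$ and
$\gamma=c\mu-s(J)=\mu-(c-3)n>0$. By linkage \cite{PS}, the ideal $I'$ is
Cohen--Macaulay of codimension $c$, and there is an exact sequence
\[
 0\to(S/J)(-\gamma)\to S/(F)\to S/I'\to0.
\]
Hence $t_i(I')\le\max\{i\mu,\ \gamma+(i-1)\lambda\}$, which gives the upper
bounds. The degree $\gamma+(c-2)\lambda=(c-1)\mu+n$ occurs in $\Tor_{c-2}$ of
the first module and not of the second. So it occurs in $\Tor_{c-1}$ of the
third. \QED
\end{pf}

\begin{exa}\label{exa!ci}
Let $c=3$ or $4$, and let $J_0$ be generated by $c$ variables of degree
$d=2(c-2)(n+1)$. The $g_j$ are the signed maximal minors of $A$, which define
a variety of codimension two. So $J_0$ is a seed. For $c=4$ we get a
Gorenstein ideal with
\[
 t_1(I)\le5n+6,\qquad t_2(I)=11n+12 .
\]
Take $n=1$. Then $I$ is generated in degrees $8$ and $11$, and $s(I)=32$, so
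$\Sigma_3(I)\subset\{21,24\}$. Two applications of
Theorem~\ref{thm!shifts}(a) give
$\Sigma_2(I)\subset\{9,10,12,16,20,22,23\}$. These sets are disjoint, so the
Hilbert series determines the resolution. Its numerator is
\[
 (1-t^8)^4+(t^{-1}-1)\big[(1-t^9)(1-t^{12})^2-(1-t^{11})^3\big].
\]
The Betti numbers are thus $1,10,18,10,1$, with the following shifts
(exponents denote multiplicities):
\[
\begin{array}{c|l}
 i=1&8^5,\ 11^5\\
 i=2&9,\ 10^3,\ 12^2,\ 16^6,\ 20^2,\ 22^3,\ 23\\
 i=3&21^5,\ 24^5\\
 i=4&32
\end{array}
\]
\end{exa}

\section{Pfaffians and smooth curves}\label{sec!pf}

\subsection{The Pfaffian seed}

Let $c=4$ or $5$. Let $S_0$ have variables $m_{ij}$, for $1\le i<j\le5$, of
degree $\varepsilon=2(c-2)(n+1)$, and variables $z_1,\dots,z_{c-3}$ of degree
$d=2\varepsilon$. Put $m=\sum m_{ij}\,e_i\wedge e_j$, and let $m^{(2)}$ be
its divided square. Define the five signed Pfaffians $w_1,\dots,w_5$ by
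\[
 e_j\wedge m^{(2)}=w_j\,e_1\wedge\dots\wedge e_5,
\]
and set $w_{5+j}=z_j$ and $J_0=(w_1,\dots,w_{c+2})$.

By \cite{BE}, the Pfaffians generate a Gorenstein ideal of codimension three.
Its syzygy matrix is the skew matrix $m$, and its shifts are
$2\varepsilon,3\varepsilon,5\varepsilon$. The product of $e_i,e_j,e_l$ in its
resolution is $e_i\wedge e_j\wedge e_l\wedge m$, up to a common sign.
Tensoring with the Koszul complex of the $z_j$, we see that $J_0$ satisfies
Definition~\ref{defn!seed}(i), and that we can take
\[
 \om(\gamma)=\gamma\wedge m\in{\textstyle\bigwedge^{c+2}}E\cong S_0 .
\]
So the $g_j$ are the coordinates of $v_1\wedge\dots\wedge v_{c-1}\wedge m$.

Let $U$ be the set of matrices $A$ of rank $c-1$ whose last $c-3$ columns are
independent. Denote by $Z$ the part of the scheme $V(g)$ lying over $U$.

\begin{lemma}\label{lem!Z}
The scheme $Z$ is a vector bundle over $U$, of codimension three in
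$\Spec S_0[A]$. The ideal $J_0$ is a seed.
\end{lemma}

\begin{pf}
For $A\in U$, the quotient $C$ of $k^{c+2}$ by the row space has dimension
three, and $k^5=\langle e_1,\dots,e_5\rangle$ maps onto it. The equations
$g=0$ say that $m$ lies in the kernel of the surjection
$\bigwedge^2k^5\to\bigwedge^2C$. This proves the first claim. The complement
of $U$ has codimension three, so $\codim(g)\ge3\ge c-2$. \QED
\end{pf}

\subsection{Local equations}

In this subsection and the next, $c=4$ and $J_0$ is the Pfaffian seed. Thus
$A$ is a $3\times6$ matrix, and $J$ has seven small generators.

\begin{lemma}\label{lem!y}
On $Z$ we have $f_i=a_{i6}\,y$ for $i=1,2,3$, where $y-z_1$ is a regular
function of $m$ and $A$. In particular, $Z\cap V(y)$ is smooth and
irreducible, and maps onto $U$.
\end{lemma}

\begin{pf}
At a point of $Z$, the row space of $A$ meets $k^5$ in a plane
$\langle x_1,x_2\rangle$, and $m=x_1\wedge x_3+x_2\wedge x_4$ for some
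$x_3,x_4\in k^5$. So $m^{(2)}$ is divisible by $x_1\wedge x_2$, and $w$
vanishes on this plane. The plane contains $a_{l6}v_i-a_{i6}v_l$, so
$a_{l6}f_i=a_{i6}f_l$ on $Z$. The functions $f_i/a_{i6}$ therefore glue to
the required $y$. The last claim holds because the equations of $Z$ do not
involve $z_1$. \QED
\end{pf}

\begin{lemma}\label{lem!local}
Let $\p\supset J$ be a prime of $R$ of codimension at most six.
\begin{enumerate}
\item[(a)] If $T\in\p$, then $J_\p$ is generated by one $f_i$ and three of
the $G_j$. These four elements and $T$ are part of a regular system of
parameters of $R_\p$.
\item[(b)] If $T\notin\p$, or if $\codim\p\le5$, then $J_\p$ is generated by
four small generators.
\end{enumerate}
\end{lemma}

\begin{pf}
(a) Write $\p=(\q,T)$, where $\q\supset(f,g)$ is a prime of $S_0[A]$ of
codimension at most five. The part of $V(f)$ where the last column of $A$
vanishes has codimension six, by Lemma~\ref{lem!generic} applied to the
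Pfaffians. The part where the rows are dependent has codimension $3+3$ off
$V(J_0)$, and $4+4$ over $V(J_0)$. So $\q$ is a point of $Z$. Choose $i$ with
$a_{i6}\notin\q$. By Lemmas~\ref{lem!Z} and~\ref{lem!y}, the element $f_i$
and three of the $g_j$ are part of a regular system of parameters at $\q$.
The same then holds at $\p$ for $f_i$, the corresponding three $G_j$, and
$T$. The first four generate a prime of codimension four inside $J_\p$, so
they generate $J_\p$.

(b) Suppose $T\in\p$ and $\codim\p\le5$. Then $\q$ is the generic point of
$Z\cap V(y)$, so $a_{16}\notin\q$ and we can take $i=1$ above.

Suppose $T\notin\p$. Then $K_\p=J_\p$ by (\ref{eq!Tf}), so it is enough to
show that $J_\p$ is a complete intersection. Recall that
$J/(f)\cong J_0/(f)$. If $\p\not\supset J_0$, this module is cyclic at $\p$
and we are done.

If $\p\supset J_0$, then $m$ has rank exactly two at $\p$, since $m=0$ has
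codimension ten. So $J_0\otimes k(\p)$ has dimension four. The images of the
$f_i$ in it span a space of dimension at least two, because rank at most one
imposes six further conditions on $A$. Hence $J/(f)$ needs at most two
generators at $\p$, and $J_\p$ needs at most five. By Kunz's theorem
\cite{Ku}, a Gorenstein ideal of codimension $c$ with at most $c+1$ generators
in a regular local ring is a complete intersection. \QED
\end{pf}

\begin{lemma}\label{lem!five}
Let $\p$ be a prime of $R$ of codimension at most five which contains $K$ but
not $J$. Then $\codim\p=5$, and $\p+J$ is contained in a prime of codimension
six.
\end{lemma}

\begin{pf}
We use (\ref{eq!extra}). The locus of dependent rows has codimension four,
and $g_6$ does not vanish identically when the last column of $A$ is zero.
So $V(g)\setminus Z$ has codimension at least four. It is stable under
$\GL_3$, and as in Lemma~\ref{lem!K} its contribution to (\ref{eq!extra}) has
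codimension at least six. By Lemma~\ref{lem!y}, the rest of (\ref{eq!extra})
lies in the set
\[
 \big\{T=0\big\}\times\big(Z\cap V(a_{16})\big),
\]
which is irreducible of codimension five. So $\p$ is its generic point. The
divisor $y=0$ on it is nonempty and lies in $V(J)$. \QED
\end{pf}

\subsection{The ideal of the Pfaffian seed defines a normal ring}

From now on $\om$ denotes the top form of $J$, on the free module $E$ of rank
nine. Let $E'\subset E$ be the summand corresponding to the small generators,
and set $\Omega=\om(\bigwedge^4E')\subset R$. The rows $b_1,b_2,b_3$ of $B$
are generic vectors of $E'$. By Lemma~\ref{lem!phi},
\begin{equation}\label{eq!I}
 I=(F_1,F_2,F_3)+\big(\om(b_1\wedge b_2\wedge b_3\wedge x):x\in E\big).
\end{equation}

\begin{lemma}\label{lem!Omega}
Let $\p\supset J$ be a prime of $R$ of codimension at most six. Then
\[
 \om\big({\textstyle\bigwedge^3}E'\wedge E\big)\not\subset\p
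 \qquad\hbox{and}\qquad\Omega_\p\not\subset\p^2R_\p .
\]
If $\codim\p\le5$, then $\Omega\not\subset\p$. Moreover,
$\codim\Omega\ge2$.
\end{lemma}

\begin{pf}
Suppose that the images of $x_1,\dots,x_4\in E$ generate $J_\p$. Their Koszul
complex resolves $R_\p/J_\p$, so the comparison map induces an isomorphism on
$\Ext^4(-,R_\p)$. Hence $\om(x_1\wedge\dots\wedge x_4)$ is a unit at $\p$.
With Lemma~\ref{lem!local}, this proves the first assertion, and also that
$\Omega\not\subset\p$ when $T\notin\p$ or $\codim\p\le5$.

If $T\in\p$, take basis vectors $x_1,x_2,x_3\in E'$ and $x_4\in E$ mapping to
the three $G_j$ and the $f_i$ of Lemma~\ref{lem!local}(a). By (\ref{eq!Tf})
there is $x_4'\in E'$ mapping to $Tf_i$. The tuples $(x_1,x_2,x_3,x_4')$ and
$(x_1,x_2,x_3,Tx_4)$ give two comparison maps from one Koszul complex to the
resolution of $R/J$. They are homotopic, so
\[
 \om(x_1\wedge x_2\wedge x_3\wedge x_4')\equiv
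 T\,\om(x_1\wedge x_2\wedge x_3\wedge x_4)\pmod J .
\]
The left side lies in $\Omega$, and by Lemma~\ref{lem!local}(a) it is not in
$\p^2R_\p$.

Finally, $\Omega$ is homogeneous. If $\codim\Omega\le1$, then $\Omega+J$ lies
in a prime of codimension at most five, which we have excluded. \QED
\end{pf}

\begin{theorem}\label{thm!normal}
The ring $R[B]/I$ is a normal domain.
\end{theorem}

\begin{pf}
The ring is positively graded and Cohen--Macaulay, so it is enough to prove
that it is regular at every prime $\fP\supset I$ of codimension at most five
in $R[B]$. Set $\p=\fP\cap R$. We will twice use that the codimension of a
homogeneous ideal does not increase on restriction to a linear subspace.

We first show that $\p\not\supset K$. Suppose the contrary. If $\codim\p=4$,
then $\p\supset J$ by Lemma~\ref{lem!five}, and $\om$ is nonzero on
$E'\otimes k(\p)$ by Lemma~\ref{lem!Omega}. Restrict the $b_i$ to a
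four-dimensional subspace on which $\om\ne0$. The equations (\ref{eq!I}) then
include the maximal minors of a generic $3\times4$ matrix. So $I$ has
codimension at least two in $k(\p)[B]$, and $\codim\fP\ge6$, a contradiction.
If $\codim\p=5$, then $\fP=\p R[B]$, and (\ref{eq!I}) gives
$\om(\bigwedge^3E'\wedge E)\subset\p$. But $\p$ lies in a prime of
codimension at most six containing $J$, either trivially or by
Lemma~\ref{lem!five}. This contradicts Lemma~\ref{lem!Omega}.

So some small generator is a unit at $\p$. We can write
$E'_\p=N\oplus R_\p x$, where $N$ is the kernel of $E'_\p\to R_\p$ and $x$
maps to $1$. The equations $F=0$ say that $b_1,b_2,b_3\in N$, so $Q'_\p$ is a
polynomial ring in $18$ variables over $R_\p$. In this ring $J$ is the unit
ideal, and $\Phi$ is multiplication by
\[
 \theta=\om(b_1\wedge b_2\wedge b_3\wedge x).
\]
Thus $IQ'_\p=(\theta)$. For $x'\in N$ we have
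$\om(b_1\wedge b_2\wedge b_3\wedge x')=\Phi(0)=0$. Hence $\om$ vanishes on
$\bigwedge^4N$, and the coefficients of $\theta$ generate $\Omega_\p$.

Suppose $\Omega\not\subset\p$. Then $\theta$ is a nonzero alternating
trilinear form on $N\otimes k(\p)$. On a suitable three-dimensional subspace
it is a generic $3\times3$ determinant. Its partial derivatives therefore
generate an ideal of codimension at least four in $Q'\otimes k(\p)$. Since
$\fP$ has codimension at most two in $Q'$, one of them is not in $\fP$. So
$V(I)$ is smooth over $\Spec R$ at $\fP$.

Suppose $\Omega\subset\p$. As $\codim\Omega\ge2$, we must have $\codim\p=2$
and $\fP Q'_\p=\p Q'_\p$. Moreover, $\p$ is a minimal prime of $\Omega$,
hence homogeneous. So $\p+J$ lies in a prime $\p'$ of codimension at most
six. By Lemma~\ref{lem!Omega}, some element of $\Omega$ defines a
hypersurface that is regular at $\p'$, and therefore at $\p$. So some
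coefficient of $\theta$ is not in $\p^2R_\p$. It follows that $\theta$ is a
regular parameter of $Q'_\fP$. \QED
\end{pf}

\subsection{Failure of subadditivity}

\begin{theorem}\label{thm!curve}
For every $n\ge1$ there is a smooth irreducible curve in $\PP^5_k$ whose
homogeneous ideal is Gorenstein of codimension four and satisfies
\[
 t_1\le9n+10,\qquad t_2=19n+20 .
\]
In particular, $t_2\ge2t_1+n$.
\end{theorem}

\begin{pf}
For the Pfaffian seed with $c=4$ we have $d=8n+8$ and $\mu=9n+10$. By
Theorems~\ref{thm!gor} and~\ref{thm!normal}, after passing to a standard
grading, $I$ defines a normal arithmetically Gorenstein variety of
codimension four with these shifts. Its singular locus has codimension at
least two, so by Bertini's theorem a general $\PP^5$ meets it in a smooth
irreducible curve. The linear forms are a regular sequence on the coordinate
ring, so the curve has the same graded Betti numbers. \QED
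\end{pf}

\begin{theorem}\label{thm!class}
Consider homogeneous ideals of standard graded polynomial rings over $k$.
\begin{enumerate}
\item[(a)] Every Gorenstein ideal of codimension $c$ satisfies all the
inequalities (\ref{eq!sub}) if and only if $c\le3$.
\item[(b)] Let $p,q\ge1$ and $p+q\le c\le5$. The inequality (\ref{eq!sub})
holds for all Gorenstein ideals of codimension $c$ if and only if
$p+q\ge c-1$. It holds for all Cohen--Macaulay ideals of codimension $c$ if
and only if $p+q=c$.
\end{enumerate}
\end{theorem}

\begin{pf}
The conditions are sufficient by Theorem~\ref{thm!known}. Seeds exist in
codimensions $3$, $4$ and $5$, by Example~\ref{exa!ci} and
Lemma~\ref{lem!Z}. For $p+q\le3$, Theorem~\ref{thm!gor} gives a Gorenstein
ideal of codimension $p+q+2$ with
\[
 t_i\le i\mu\quad\hbox{for }i<p+q,\qquad t_{p+q}>(p+q)\mu .
\]
For $p+q\le4$, Theorem~\ref{thm!cm} gives a Cohen--Macaulay ideal of
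codimension $p+q+1$ with the same properties. Adjoining a new variable of
degree one to the ring and to the ideal raises the codimension by one, and
replaces $t_i$ by $\max\{t_i,t_{i-1}+1\}$. This preserves the displayed
inequalities, so (\ref{eq!sub}) also fails in every larger codimension. \QED
\end{pf}

\section{Final comments on subadditivity}\label{sec!fc}

\begin{rem}
A standard graded Gorenstein ideal of codimension four and initial degree
$d_1$ contains a regular sequence of degrees $d_1,t_1,t_1,t_1$. Hence
$t_2<t_3=t_4-d_1\le3t_1$. So the ratio $t_2/t_1$ is bounded, in contrast with
the family of \cite{MS}, where the codimension grows. By
Example~\ref{exa!ci} its supremum lies between $11/5$ and $3$. We do not know
the exact value.
\end{rem}

\begin{rem}
Theorems~\ref{thm!gor} and~\ref{thm!cm} are valid in every codimension. To
extend Theorem~\ref{thm!class}(b) to all $c$, it would be enough to find
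seeds for $c\ge6$. Condition (i) of Definition~\ref{defn!seed} holds for a
suitable complete intersection, so the difficulty lies in condition (ii). The
two families used here give $\codim(g)=2$ and $3$.
\end{rem}

\end{document}
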